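# Hypergeometric integrals give all solutions of the rational $\mathfrak{sl}_N$ qKZ equation at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayashiki, Pakuliak and Tarasov constructed integral solutions of the rational $\mathfrak{sl}_2$ qKZ equation at level zero, and Tarasov proved that they are complete. We prove completeness in $(\mathbb C^N)^{\otimes n}$ for every $N$ and every non-critical level, resonant levels included. When the shifted level has positive real part, the integrals indexed by standard Young tableaux form a basis of solutions, and all relations among the integrals come from Lusztig's divided powers. At the remaining levels, regularized integrals attached to quantum singular vectors form a basis.

## 1. Introduction

Let $V=\mathbb C^N$, $N\ge2$, have basis $v_0,\dots,v_{N-1}$. Let $Hv_j=jv_j$, and let $P$ be the flip of $V\otimes V$. For $h\in\mathbb C^\times$ put $R(u)=(u+hP)/(u+h)$. The qKZ equation for a $V^{\otimes n}$-valued function of $z=(z_1,\dots,z_n)$ is
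$$\psi(z+\mathbf 1_j)=K_j(z)\psi(z),\qquad j=1,\dots,n,\tag{1}$$
$$K_j=R_{j,j-1}(z_j-z_{j-1}+1)\cdots R_{j,1}(z_j-z_1+1)\;x^{H_j}\,R_{j,n}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1}),$$
where $\mathbf 1_j$ is the $j$-th unit vector. Our subject is the **untwisted** equation, $x=1$. The twist $x$ is only a tool. In the notation of [NPT], $h=\hbar/p$. The level is $1/h-N$, so it is an arbitrary complex number other than the critical value $-N$.

**Known results.**

- *$N=2$, level zero.* Theorem 6.3 of [NPT] constructs integral solutions, and the authors conjecture that these are all the solutions. Tarasov [T1] proved this and determined which integrals vanish. The dual level $-4$ is treated in [BKS].
- *$N=2$, other levels.* Completeness is known under nonresonance conditions [TV1, MV1, P]. At resonant levels the untwisted solutions of [TV1, MV1] are confined to the subbundle of quantized conformal blocks [MV2].
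- *General $N$, generic parameters.* Bases of solutions of the trigonometric equation are given in [MTT, N]. The twisted rational equation is solved in [TV3].
- *General $N$, level zero.* Takeyama [Tak, Theorem 3.1] extended the theorem of [NPT]: the integrals converge and are solutions with values in singular vectors. Completeness is not proved there.

**What is new.** Theorems 1 and 2 below solve the untwisted equation completely, for all $N$ and all $h\ne0$, with no genericity assumption. In particular, Takeyama's level-zero solutions are complete for every $N$, and we give a basis and all relations among them. To my knowledge, completeness at resonant levels was not known for $N\ge3$, even at level zero, nor for general resonant levels when $N=2$.

**Method.** We solve the twisted equation and let the twist tend to $1$, an idea that goes back to [T1]. The limit is controlled by a one-variable restriction of the dynamical equations of [TV2]. We also use a bilinear identity of the type found by Smirnov and by Tarasov (see [T2]). Both tools are proved here in the form we need.

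## 2. The integrals and the theorems

For a word $J\in\{0,\dots,N-1\}^n$ put $v_J=v_{J_1}\otimes\dots\otimes v_{J_n}$. We use the bilinear form $(v_I,v_J)=\delta_{IJ}$. Let $e_{jk}$ be the matrix units and $\tilde e_{jk}=\sum_r e_{jk}^{(r)}$.

Fix a partition $\lambda=(\lambda_0\ge\dots\ge\lambda_{N-1}\ge0)$ of $n$, other than the trivial case $(n)$. Let $M_\lambda$ be spanned by the $v_J$ of content $\lambda$, that is, with $\lambda_j$ letters $j$. Let
$$S_\lambda=\{v\in M_\lambda:\ \tilde e_{jk}v=0\text{ for }j<k\}.$$
For $x=1$ the $K_j$ commute with $\mathfrak{gl}_N$, so it suffices to solve (1) in each $S_\lambda$.

A *lattice word* is a word in which every prefix has at least as many letters $k-1$ as letters $k$, for all $k$. Lattice words of content $\lambda$ encode standard tableaux of shape $\lambda$. By Schur–Weyl duality their number is $d=\dim S_\lambda$.

### Weight functions

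Put $\nu_k=\lambda_k+\dots+\lambda_{N-1}$ and $L=\sum_{k\ge1}\nu_k$. Take $\nu_k$ variables of *colour* $k$ for $1\le k<N$. Give $z_1,\dots,z_n$ colour $0$. Two variables are *adjacent* if their colours differ by one.

Let $I$ have content $\lambda$. An *$I$-labelling* distributes all the variables into $n$ *strings*: string $r$ consists of $z_r$ and one variable of each colour $1,\dots,I_r$. The $L$ adjacent pairs inside strings are the *edges* of the labelling, and they determine it.

For variables $a,b$, with $y=a-b$, define:

| colours | $w(a,b)$ | $g(a,b)$ |
|---|---|---|
| $\operatorname{col}a=\operatorname{col}b\ge1$ | $(y-h)/y$ | $G_0(y)=y\,\Gamma(y+h)/\Gamma(y+1-h)$ |
| $\operatorname{col}a=\operatorname{col}b+1$ | $y$ | $G_+(y)=\Gamma(y-h)/\Gamma(y+1)$ |
| $\operatorname{col}a=\operatorname{col}b-1$ | $-y-h$ | $G_-(y)=-\Gamma(y)/\Gamma(y+1+h)$ |

In all other cases $w=g=1$. Write $a\prec b$ if $a$ is in an earlier string than $b$. Put
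$$W_I=\sum_{I\text{-labellings}}\ \prod_{a\prec b}w(a,b),\qquad W=\sum_IW_Iv_I .$$
These are the standard weight functions. They are polynomials, symmetric in the variables of each colour $k\ge1$.

For any ordering $\sigma$ of $\{1,\dots,n\}$, define $W^\sigma$ in the same way, with "earlier" referring to $\sigma$. We use the known exchange relation ([RTV, Lemma 3.6]; [TV3, Lemma 3.1]): if $r$ immediately precedes $s$ in $\sigma$, and $\sigma'$ is obtained by exchanging them, then
$$W^{\sigma'}=R_{rs}(z_r-z_s)\,W^\sigma.\tag{2}$$

### The integrals

Let $\mathbb N=\{0,1,\dots\}$ and
$$\omega(u)=\Gamma(u-h)\Gamma(-u),\qquad \varphi(u)=e^{-\pi iu}\,\omega(u)/\Gamma(-h).$$
Choose a non-integer $\delta>\max(0,\operatorname{Re}h)$. Define the measure
$$\int f\,d\mu=\sum_{0\le j<\delta}(-1)^j\binom hj f(j)+\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}\varphi(u)f(u)\,du .$$
It depends holomorphically on $h$. For $h\notin\mathbb N$ and holomorphic $f$ of suitable growth, it equals $\frac1{2\pi i}\int_{\mathcal C}\varphi f\,du$. Here $\mathcal C$ is a Barnes contour, with $h-\mathbb N$ on its left and $\mathbb N$ on its right.

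Given $J$ of content $\lambda$, fix one $J$-labelling, with strings $z_r=t_{r,0},t_{r,1},\dots,t_{r,J_r}$. For this labelling put $G_J=\prod_{a\prec b}g(a,b)$ and $u_{r,k}=t_{r,k}-t_{r,k-1}$. With $x=e^{i\theta}$, define
$$\Psi_J(z,\theta)=\int e^{i\theta\sum_{r}\sum_{k\ge1}t_{r,k}}\;G_J\,W\prod_{r}\prod_{k=1}^{J_r}d\mu(u_{r,k}).\tag{3}$$
Let $\Psi(z,\theta):M_\lambda\to M_\lambda$ be the linear map $v_J\mapsto\Psi_J(z,\theta)$.

We take $z$ in the zone
$$\mathcal Z=\{z:\ \operatorname{Re}(z_r-z_{r+1})>B\text{ for all }r\}.$$
The constant $B$ is so large that $\operatorname{Re}(a-b)>|h|+1$ for $a\prec b$ throughout the bounded contour deformations used below. If $h$ varies in a bounded set, $\delta$ and $B$ can be kept fixed.

Equation (1) continues solutions meromorphically from $\mathcal Z$ to $\mathbb C^n$. The $K_j$ are regular and invertible when all $z_r-z_s\pm h\notin\mathbb Z$. So the statements below about kernels and bases hold at those points too.

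### The quantum group

Put $q=e^{\pi ih}$ and $\kappa_k=q^{e_{k-1,k-1}-e_{kk}}$. For $1\le k<N$ let
$$E_k=\sum_r\kappa_k^{\otimes(r-1)}\otimes e_{k-1,k}\otimes1^{\otimes(n-r)},\qquad F_k=\sum_r1^{\otimes(r-1)}\otimes e_{k,k-1}\otimes(\kappa_k^{-1})^{\otimes(n-r)}.$$
The divided powers $E_k^{(m)}=E_k^m/[m]_q!$ and $F_k^{(m)}=F_k^m/[m]_q!$ have entries in $\mathbb Z[q^{\pm1}]$, so they are defined for every $q\neq0$ [L]. Put
$$\mathcal N_q=M_\lambda\cap\sum_{k,\,m\ge1}\operatorname{im}F_k^{(m)},\qquad \mathcal S_q=M_\lambda\cap\bigcap_{k,\,m\ge1}\ker E_k^{(m)}.$$
On each weight space the transpose of $F_k^{(m)}$ is a power of $q$ times $E_k^{(m)}$. Hence $\mathcal S_q=\mathcal N_q^\perp$.

**Theorem 1.** *Let $\operatorname{Re}h>0$.*

*(a) The integrals $\Psi_J(z,0)$ converge absolutely. They are $S_\lambda$-valued solutions of the untwisted equation.*

*(b) For every $z\in\mathcal Z$ the sequence*
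$$0\longrightarrow\mathcal N_q\longrightarrow M_\lambda\xrightarrow{\ \Psi(z,0)\ }S_\lambda\longrightarrow0$$
*is exact, and the $\Psi_J(z,0)$ with $J$ a lattice word form a basis of $S_\lambda$. Every meromorphic $S_\lambda$-valued solution is a unique combination of these $d$ integrals, with meromorphic coefficients that are $1$-periodic in each $z_r$.*

*(c) The coefficients are constant exactly when the solution is holomorphic and of polynomial growth in $\mathcal Z$. In a fixed basis of $S_\lambda$,*
$$\det\big(\Psi_J(z,0)\big)_{J\ \mathrm{lattice}}=C_\lambda(h)\prod_{r<s}\left(\frac{\Gamma(z_r-z_s-h)}{\Gamma(z_r-z_s+h)}\right)^{d_-},\qquad C_\lambda(h)\ne0,$$
*where $d_-$ is the multiplicity of the eigenvalue $-1$ of a transposition on $S_\lambda$.*

**Theorem 2.** *Let $h\notin\mathbb Q_{\ge0}$. For $v\in\mathcal S_q$, the function $\Psi(z,\theta)v$, defined for small $\theta>0$, extends holomorphically to $\theta=0$. Its value there solves the untwisted equation. For every $z\in\mathcal Z$, the map*
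$$\mathcal S_q\to S_\lambda,\qquad v\mapsto\lim_{\theta\to0}\Psi(z,\theta)v,$$
*is an isomorphism, so these solutions are complete. If $\operatorname{Re}h<0$ and $v\notin\mathcal S_q$, then $\Psi(z,\theta)v$ is unbounded as $\theta\to0$.*

Every $h\ne0$ is covered by at least one of the two theorems.

**Level zero.** For $h=1/N$, the reflection formula for $\Gamma$ identifies $\Psi_J(z,0)$, up to a nonzero constant, with the solution $\psi_{P_J}$ of [Tak]. For $N=2$ it is a multiple of the solution of [NPT] attached to the periodic function
$$\prod_{r:J_r=1}\ \frac1{1-e^{2\pi i(t_{r,1}-z_r)}}\prod_{s<r}\frac{1+e^{2\pi i(t_{r,1}-z_s)}}{1-e^{2\pi i(t_{r,1}-z_s)}} .$$

**Example.** Let $\lambda=(1,1)$ and $y=z_1-z_2$. Gauss's summation formula gives
$$\Psi_{10}=\frac{\Gamma(2h)}{\Gamma(h)}\frac{\Gamma(y-h)}{\Gamma(y+h)}(v_{10}-v_{01}),\qquad\Psi_{01}=-q^{-1}\Psi_{10}.$$
The space $\mathcal S_q$ is spanned by $qv_{10}-v_{01}$, which maps to $(q+q^{-1})\Psi_{10}$. This vanishes at $h=1/2$. So at positive rational $h$ the quotient $M_\lambda/\mathcal N_q$ cannot in general be replaced by $\mathcal S_q$.

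## 3. Estimates

Write $\langle y\rangle=1+|y|$, $\eta=\operatorname{Re}h$ and $\theta_0=2\pi/(N-1)$. Attach a real number $y_a$ to each variable $a$, with $y_a=0$ in colour $0$. Put
$$Q(y)=\prod_{\{a,b\}\text{ of equal colour}}\langle y_a-y_b\rangle^{2}\prod_{\{a,b\}\text{ adjacent}}\langle y_a-y_b\rangle^{-1},$$
$$\mathfrak M(y)=Q(y)^\eta\sum_{\text{all labellings}}\ \prod_{\text{edges }\{a,b\}}\langle y_a-y_b\rangle^{-1}.$$

**Lemma 3.** *We have $Q(y)\le C\langle\max_a|y_a|\rangle^{-2}$. If $\eta>0$, then $\mathfrak M$ is integrable over $\mathbb R^L$ and over every affine subspace of it.*

*Proof.* Let $\varepsilon_0,\dots,\varepsilon_{N-1}$ be orthonormal, and put $\alpha_k=\varepsilon_{k-1}-\varepsilon_k$. Give colour $0$ the weight $\varepsilon_0$ and colour $k\ge1$ the weight $-\alpha_k$. The total weight is $\lambda$. Unless both $a$ and $b$ have colour $0$, the exponent of $\langle y_a-y_b\rangle$ in $Q$ is the scalar product of their weights.

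For $T\ge1$, join $a$ and $b$ when $|y_a-y_b|\le T$, and call the connected components *clusters*. The least $T\ge1$ for which $a,b$ are in one cluster is comparable to $\langle y_a-y_b\rangle$, with constants depending only on $L$. Therefore
$$\log Q=\int_1^\infty\mathcal E(T)\,\frac{dT}T+O(1),$$
where $\mathcal E(T)$ is the sum of the scalar products over all pairs lying in different clusters.

One cluster contains all the $z_r$. The others have weights $-\beta_1,\dots,-\beta_m$, where each $\beta_i$ is a nonempty sum of simple roots. With $\beta=\sum\beta_i$,
$$\mathcal E=\tfrac12\Big(|\lambda|^2-|\lambda+\beta|^2-\sum|\beta_i|^2\Big)=-(\lambda,\beta)-\tfrac12|\beta|^2-\tfrac12\sum|\beta_i|^2 .$$
This is $0$ if $m=0$. Since $\lambda$ is dominant, it is at most $-2$ if $m\ge1$. Moreover $m\ge1$ whenever $T<\max|y_a|/L$. The bound on $Q$ follows.

For $\eta>0$ we obtain
$$\mathfrak M\le C\sum_{\text{labellings}}\ \prod_{\text{edges}}\langle y_a-y_b\rangle^{-1-2\eta/L}.$$
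The edge differences of any labelling are linear coordinates on $\mathbb R^L$, so $\mathfrak M$ is integrable. A bounded translation changes $\mathfrak M$ by a bounded factor. Hence its integral over an affine subspace is controlled by its integral over a neighbourhood of that subspace. ∎

By Stirling's formula, $G_0(y)\sim y^{2h}$ and $G_\pm(y)\sim\pm y^{-h-1}$ as $y\to\infty$ in any right half-plane. For $0\le\vartheta\le2\pi$ and $u$ in a vertical strip, away from the poles,
$$|\varphi(u)e^{i\vartheta u}|\le C\langle u\rangle^{-\eta-1}e^{-\min(\vartheta,\,2\pi-\vartheta)|\operatorname{Im}u|}.$$
Each term of $W$ has one linear factor for each adjacent pair that is not an edge of its labelling. Its other factors are bounded on the domain of integration. Finally, with $J\cdot z=\sum J_rz_r$,
$$\sum_{r}\sum_{k\ge1}t_{r,k}=J\cdot z+\sum_{r,k}(J_r-k+1)u_{r,k}.$$

Put $y_{r,k}=\operatorname{Im}(t_{r,k}-z_r)$ and use $\langle a+b\rangle^s\le\langle a\rangle^s\langle b\rangle^{|s|}$. For $z\in\mathcal Z$ and $0\le\theta<\theta_0$, the integrand of (3), including the densities $\varphi$, is bounded by
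$$C\langle z\rangle^C\,|x^{J\cdot z}|\;\mathfrak M(y)\,e^{-\epsilon\sum|\operatorname{Im}u_{r,k}|},\qquad\epsilon=\min(\theta,\,2\pi-(N-1)\theta).\tag{4}$$
The constant is uniform in $\theta$ and locally uniform in $h$. The point masses of $\mu$ restrict $y$ to linear subspaces. The same estimate holds locally uniformly for complex $\theta$, with $\operatorname{Re}\theta$ in the formula for $\epsilon$.

We draw two conclusions.

- For any $h$ and $0<\operatorname{Re}\theta<\theta_0$, the integral $\Psi_J$ is holomorphic in $(z,\theta,h)$. For fixed $\theta$, both $\Psi_J$ and $\partial_\theta\Psi_J$ are $O(\langle z\rangle^C|x^{J\cdot z}|)$.
- For $\eta>0$, the integral $\Psi_J(z,0)$ converges absolutely, is holomorphic in $(z,h)$, and has polynomial growth in $z$. By dominated convergence it is the limit of $\Psi_J(z,\theta)$ as $\theta\to0^+$.

## 4. The twisted equation

In this section $h$ is arbitrary and $0<\theta<\theta_0$.

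**Proposition 4.** *The function $\Psi_J(z,\theta)$ solves (1).*

*Proof.* The argument follows [NPT, Appendix C]. By analyticity we may assume $h\notin\mathbb Z$ and integrate over $\mathcal C^L$. Let $\Psi^{\rm first}$ and $\Psi^{\rm last}$ denote (3) with $W$ replaced by $W^\sigma$, where $\sigma$ moves $j$ to the first or the last place respectively. By (2) it suffices to prove
$$\Psi^{\rm first}(z+\mathbf 1_j)=x^{H_j}\Psi^{\rm last}(z).\tag{5}$$

Let $f(a,b)$ be the factor of the kernel $G_J\prod\varphi(u_{r,k})$ that belongs to the pair $a,b$. For an adjacent pair, let $u$ be the variable of higher colour minus the other. Then $f$ is $\varphi(u)$, $G_+(u)$ or $G_-(-u)$, and all three satisfy
$$(u+1)f(u+1)=(u-h)f(u).$$
For equal colours, $f$ is $G_0(y)$ or $G_0(-y)$, and both satisfy
$$\frac{y+1-h}{y+1}f(y+1)=\frac{y+h}{y}f(y).$$
So in every case
$$w(a+1,b)f(a+1,b)=w(b,a)f(a,b).\tag{6}$$

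On the left of (5), take the term of one $I$-labelling. Substitute $a\mapsto a+1$ for the $I_j$ integration variables in its $j$-th string. The variable $z_j$ is already shifted. By (6), the integrand becomes $x^{I_j}$ times the integrand of the same labelling in $\Psi^{\rm last}(z)$.

It remains to restore the contours. Consider an edge of the $J$-labelling, with coordinate $u$.

- If only its end of higher colour was shifted, its contour is now $\mathcal C-1$. The new integrand contains $(u-h)\varphi(u)$, which is regular at $u=h$.
- If only its end of lower colour was shifted, its contour is now $\mathcal C+1$. The new integrand contains $u\varphi(u)$, which is regular at $u=0$.

In both cases the contour can be moved back to $\mathcal C$ without crossing a pole. The other contours are unchanged. ∎

Put $D_J=\prod_{r<s,\ J_r\ne J_s}(z_r-z_s)^{-h}$ and $\gamma(\theta)=\prod_{k\ge1}(1-x^k)^{h\nu_k}$, with principal branches.

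**Lemma 5.** *Let $z_r=-rT$ and $T\to+\infty$. Then, locally uniformly in the strip $0<\operatorname{Re}\theta<\theta_0$,*
$$x^{-J\cdot z}D_J^{-1}\Psi_J(z,\theta)\to\gamma(\theta)\,v_J .$$

*Proof.* Fix the $u_{r,k}$. Differences between variables in different $J$-strings are of order $T$. Compare any term of $W$ with the term of the chosen $J$-labelling. It loses one power of $T$ for each of its edges that is not a $J$-edge. So only the chosen labelling contributes to the limit.

For that labelling, $wg\sim y^{2h}$ for equal colours and $wg\sim y^{-h}$ for adjacent ones. Strings $r$ and $s$ have $\min(J_r,J_s)$ pairs of equal positive colour. They have $2\min(J_r,J_s)$ adjacent pairs if $J_r=J_s$, and one more otherwise. The product is therefore asymptotic to $D_J$.

The function $D_J^{-1}G_JW$ is bounded by a polynomial in the $|u_{r,k}|$, uniformly in $T$. Now apply dominated convergence and Barnes' integral
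$$\int e^{i\vartheta u}d\mu(u)=(1-e^{i\vartheta})^h,\qquad 0<\operatorname{Re}\vartheta<2\pi.\qquad∎$$

Let $\Psi^\vee(z,\theta)$ be the entrywise complex conjugate of the matrix $\Psi(\bar z,\theta)$ formed with the parameter $-\bar h$. It is holomorphic in $z$ and solves (1) with parameters $(-h,x^{-1})$. Each factor of $K_j$ is a symmetric matrix and is inverted by this change of parameters. So the columns $\Psi^\vee_I$ solve the equation with operators $(K_j^{\mathsf T})^{-1}$.

**Proposition 6.** *We have*
$$(\Psi_I^\vee,\Psi_J)=\delta_{IJ}\;q^{-L}e^{ih\theta\sum_kk\nu_k}.\tag{7}$$
*In particular, $\Psi(z,\theta)$ is invertible for every $z\in\mathcal Z$. Any holomorphic solution $\psi:\mathcal Z\to M_\lambda$ of (1) that is $O(\langle z\rangle^C|x^{J\cdot z}|)$ is a constant multiple of $\Psi_J$.*

*Proof.* The function $(\Psi^\vee_I,\psi)$ is $1$-periodic in each $z_r$. Integer translates of $\mathcal Z$ cover $\mathbb C^n$, so it extends to an entire periodic function. Compute its Fourier coefficient of index $\mathbf m\in\mathbb Z^n$ on $\operatorname{Im}z=y$. For every $y\in\mathbb R^n$, this coefficient is bounded by
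$$C\langle y\rangle^Ce^{(2\pi\mathbf m-\theta(J-I))\cdot y}.$$
It therefore vanishes unless $2\pi\mathbf m=\theta(J-I)$. Since $\theta|J_r-I_r|<2\pi$, this forces $\mathbf m=0$ and $I=J$.

So $(\Psi_I^\vee,\psi)$ is constant, and it is zero for $I\ne J$. For $\psi=\Psi_J$, the constant is found from Lemma 5, using $\arg(1-x^k)=(k\theta-\pi)/2$. This gives (7). The last assertion follows because the $\Psi^\vee_I$ form a basis. ∎

**Proposition 7.** *The matrix $\Psi$ satisfies*
$$\theta\,\partial_\theta\Psi=\big(hA+\theta A_1(z,\theta)\big)\Psi,\qquad A=\sum_{j<k}\tilde e_{kj}\tilde e_{jk},\tag{8}$$
*where $A_1$ is holomorphic in $z$, in $h$ and in $|\theta|<\theta_0$. On $M_\lambda$, the operator $A$ is symmetric, its eigenvalues lie in $\mathbb N$, and its kernel is $S_\lambda$.*

*Proof.* For an ordering $\sigma$ put
$$\rho=\sum_{j\ne k}\frac{k-j}{x^{k-j}-1}\,e_{jk}\otimes e_{kj},\qquad\nabla^\sigma(z)=x\partial_x-\sum_rz_rH_r-h\sum_{r\text{ before }s}\rho_{rs}.$$
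Comparing coefficients of $e_{jk}\otimes e_{kj}$ gives
$$P\rho_{12}=\rho_{21}P,\qquad\rho_{12}-\rho_{21}=(H_1-H_2)P,\qquad\rho_{12}\,x^{H_1}=x^{H_1}\rho_{21}.$$
With $\sigma,\sigma'$ as in (2), the first two identities give
$$R_{rs}(z_r-z_s)\nabla^\sigma=\nabla^{\sigma'}R_{rs}(z_r-z_s).$$
The third gives $x^{H_j}\nabla^{\rm last}(z)=\nabla^{\rm first}(z+\mathbf 1_j)x^{H_j}$. Hence the operator $\nabla$ of the standard ordering satisfies $K_j\nabla(z)=\nabla(z+\mathbf 1_j)K_j$. It therefore maps solutions of (1) to solutions.

By Proposition 6, $\nabla\Psi_J=a_J(\theta)\Psi_J$ for a scalar $a_J(\theta)$. Put $\phi=x^{-J\cdot z}D_J^{-1}\Psi_J$ and take the $v_J$-component. The terms linear in $z$ cancel, leaving
$$x\partial_x(v_J,\phi)-h\sum_{r<s}(v_J,\rho_{rs}\phi)=a_J\,(v_J,\phi).$$
Pass to the limit of Lemma 5. The derivative converges too, because the convergence is locally uniform in complex $\theta$. Since $(v_J,\rho_{rs}v_J)=0$, we obtain $a_J=x\partial_x\log\gamma$ for every $J$.

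Now $x\partial_x=-i\partial_\theta$. Expanding the equation $\nabla\Psi=(x\partial_x\log\gamma)\Psi$ at $\theta=0$ gives (8), with
$$A=L+\sum_{r<s}\sum_{j\ne k}e^{(r)}_{jk}e^{(s)}_{kj}=\sum_{j<k}\tilde e_{kj}\tilde e_{jk}\quad\text{on }M_\lambda .$$
Here we used $L=\sum_k k\lambda_k$. The second expression shows that $A$ is real symmetric and positive semidefinite, with kernel $S_\lambda$. The first shows that $A$ differs by an integer scalar from $\sum_{r<s}P_{rs}$, whose eigenvalues are integers. ∎

## 5. Relations among the untwisted integrals

We need the usual *wheel condition*.

**(W)** Suppose two variables of colour $k\ge1$ satisfy $b'=b+h$. Then $W=0$ if some variable $a$ of colour $k-1$ equals $b$, or if some variable $a$ of colour $k+1$ equals $b'$.

Indeed, in both cases $w(b',b)=w(b,a)=w(a,b')=0$. In every labelling, at least one of $b'\prec b$, $b\prec a$, $a\prec b'$ holds.

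**Proposition 8.** *If $\operatorname{Re}h>0$, then $\Psi(z,0)\,\mathcal N_q=0$.*

*Proof.* The vectors $\Psi(z,0)F_k^{(m)}v_J$ are holomorphic in $h$. So we may assume that $h$ is irrational and $0<h<1/6$. Then $[m]_q!\ne0$, and it suffices to prove $\Psi(z,0)F_kv_J=0$ for $J$ of content $\lambda+\alpha_k$.

Arrange the variables into the strings of $J$ and one extra variable $t$ of colour $k$. For $0\le r\le n$, define $\mathcal I_r$ as in (3) with $\theta=0$, regarding $t$ as an additional string placed between strings $r$ and $r+1$. The variable $t$ is integrated with $dt/2\pi i$ along a vertical line lying between those strings and far from both. For $r=0$ the line is to the right of all strings, and for $r=n$ it is to the left of all of them.

All integrands below are bounded on their contours by $C\,\mathfrak M$, as in (4). When two variables of colour $k$ lie on the same line, the pole of $(y-h)/y$ is cancelled by the factor $y$ in $G_0$. Thus Lemma 3 justifies the uses of Fubini's theorem and the shifts of vertical lines.

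With the other variables fixed, the integrand is $O(|t|^s)$, where
$$s=2h(\nu_k-1)-(h+1)(\nu_{k-1}+\nu_{k+1})+(\nu_{k-1}+\nu_{k+1}-1)=-1-h(\lambda_{k-1}-\lambda_k+2).$$
Here $\nu_N=0$. Since $s<-1$, we can close the $t$-contour to the right for $r=0$ and to the left for $r=n$. No poles are enclosed, so
$$\mathcal I_0=\mathcal I_n=0.\tag{9}$$
We claim that
$$\mathcal I_r=\begin{cases}q^{-1}\mathcal I_{r-1}-\Psi_{J+\mathbf 1_r}(z,0)/\Gamma(1+h),&J_r=k-1,\\ q\,\mathcal I_{r-1},&J_r=k,\\ \mathcal I_{r-1},&\text{otherwise.}\end{cases}\tag{10}$$
Iterating (10) and using (9) gives exactly $\Psi(z,0)F_kv_J=0$.

To prove (10) we use the reflection formula in the forms
$$\begin{aligned}G_+(u)&=-\tfrac1\pi\,\omega(u)\sin\pi u,\qquad G_-(-u)=-\tfrac1\pi\,\omega(u)\sin\pi(u-h),\\ G_0(\pm y)&=\tfrac1\pi\,y\,\Gamma(h+y)\Gamma(h-y)\sin\pi(\pm h-y).\end{aligned}\tag{11}$$

**Case $J_r<k-1$.** No factor $g$ links $t$ to string $r$. The line can be moved across that string.

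**Case $J_r=k-1$.** Put $u=t-t_{r,k-1}$. The linking factor is $G_+(u)$ in $\mathcal I_{r-1}$, with poles in $h-\mathbb N$. It is $G_-(-u)$ in $\mathcal I_r$, with poles in $\mathbb N$. So both lines can be moved to $u\in\mathcal C$. By (11),
$$G_-(-u)-q^{-1}G_+(u)=-\varphi(u)/\Gamma(1+h),$$
which gives (10).

**Case $J_r\ge k$.** Put $b=t_{r,k}$ and, if $J_r>k$, put $c=t_{r,k+1}$. Fix all edge coordinates except those involving $b$. Translate all variables so that $t_{r,k-1}=0$.

*Step 1: the contour for $b$.* For a finite set $\mathcal P$, let $\Lambda$ be the upward line with real part $1/2$, together with small clockwise circles around the points of $\mathcal P$. If $J_r=k$, then $b$ runs over $\Lambda$ with $\mathcal P=\{0\}$.

If $J_r>k$, take $\mathcal P=\{0,c-h\}$. Let $f(b,c)$ be the rest of the integrand, which is holomorphic while $t$ is far away. Then
$$\iint f\,d\mu(b)\,d\mu(c-b)=f(0,0)+\frac1{(2\pi i)^2}\int_{\operatorname{Re}c=1/3}dc\int_\Lambda\varphi(b)\varphi(c-b)f\,db.\tag{12}$$
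To see this, write each $\mu$ as the unit mass at $0$ plus an integral over a line, whose real part may be any number in $(h,1)$. In the term with two lines use real parts $1/6$. In the two mixed terms use $1/3$. For fixed $c$, the mixed terms are $-\operatorname{Res}_{b=0}$ and $+\operatorname{Res}_{b=c}$ of $\varphi(b)\varphi(c-b)f$. Moving the $b$-line from $1/6$ to $1/2$ contributes $-\operatorname{Res}_{b=c-h}-\operatorname{Res}_{b=c}$. The sum is (12).

*Step 2: the term $f(0,0)$.* Here the factors linking $t$ to string $r$ have the same product in both integrals:
$$G_0(\pm t)G_+(\pm t)G_-(\pm t)=-1/(t^2-h^2).$$
By (W), $W$ vanishes at $t=\pm h$. So the $t$-line can be moved across the string, and this term contributes equally to $\mathcal I_{r-1}$ and $\mathcal I_r$.

*Step 3: the contour for $t$.* In the remaining term, fix $c$ if it is present. Use (11) and $\omega(c-t)=\omega(t-c+h)$. The integrands of $\mathcal I_{r-1}$ and $\mathcal I_r$ become $\Omega p_+$ and $\Omega p_-$ respectively, where
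$$\Omega=(t-b)\,\Gamma(h+t-b)\,\Gamma(h+b-t)\prod_{\alpha\in\mathcal P}\omega(t-\alpha)\omega(b-\alpha)\cdot\Theta(t,b)\,W,$$
$$p_+=\chi\,\sin\pi(b-t+h)\prod_{\alpha\in\mathcal P}\sin\pi(t-\alpha),\qquad p_-=\chi\,\sin\pi(b-t-h)\prod_{\alpha\in\mathcal P}\sin\pi(t-\alpha-h).$$
Here $\chi=e^{-\pi ib}$ if $J_r=k$, and $\chi=1$ if $J_r>k$. The function $\Theta$ collects constants and the links to the other strings. It is symmetric in $t,b$ and holomorphic between the two $t$-lines. Thus $\Omega$ is antisymmetric in $t,b$.

Evaluate the circle integrals in $b$ as residues, so that $\operatorname{Re}b=1/2$ or $b\in\mathcal P$. Now move each $t$-line to real part $1/2$.

- The poles of $\Omega p_+$ in $t$ lie in $b-h-\mathbb N$ and $\mathcal P+h-\mathbb N$. The line comes from the right and crosses none of them. None of them lies in $\mathcal P$.
- The poles of $\Omega p_-$ in $t$ lie in $b+h+\mathbb N$ and $\mathcal P+\mathbb N$. The line comes from the left and crosses $\mathcal P$. If $b\in\mathcal P$, it also crosses $t=b+h$, but this simple pole is cancelled by (W).

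In both integrals, $t$ now runs over $\Lambda$. The nonzero distances between $0$, $1/3-h$ and $1/2$ all lie in $(h,1)$. So for small circles the poles $t-b\in\pm(h+\mathbb N)$ are not met when $t$ and $b$ range over the line and the closed discs. We may therefore rewrite the residues in $b$ as circle integrals. Both integrals are then taken over the same cycle $\Lambda\times\Lambda$.

*Step 4: symmetry.* Put $X=e^{2\pi it}$ and $Y=e^{2\pi ib}$. If $J_r=k$, then
$$p_--q\,p_+=-\frac{(q^{-2}-q^2)XY+(q^2-1)(X+Y)}{4XY}.$$
If $J_r>k$, let $e_1$ and $e_2$ be the sum and the product of the two numbers $e^{2\pi i\alpha}$, $\alpha\in\mathcal P$. Then
$$p_--p_+=\text{const}\cdot e^{-\pi i(t+b)}\big[(q^{-3}-q)XY+e_1(q-q^{-1})(X+Y)+e_2(q^{-1}-q^3)\big].$$
Both expressions are symmetric in $t,b$. Their products with the antisymmetric function $\Omega$ integrate to zero over $\Lambda\times\Lambda$. This proves (10). ∎

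**Lemma 9.** *For every $q\ne0$, the lattice words span $M_\lambda/\mathcal N_q$.*

*Proof.* Order words lexicographically, reading from the right. Suppose $J$ is not a lattice word. Then $J=J'J''$, where, for some $k$, the prefix $J'$ has exactly one more letter $k$ than letters $k-1$. Write $E=E_k$ and $F=F_k$.

On vectors of $\mathfrak{sl}_2$-weight $\ell$, the commutation formula [L, 23.1.3] reads
$$E^{(m)}F^{(m)}=\sum_{j=0}^m\begin{bmatrix}\ell\\ j\end{bmatrix}_qF^{(m-j)}E^{(m-j)}.$$
Apply it to $v_{J'}$ with $m$ so large that $F^{(m)}v_{J'}=0$. Here $\ell=-1$, so the binomial coefficient is $(-1)^j$. We obtain $v_{J'}=\sum_{m\ge1}F^{(m)}\xi_m$ for some weight vectors $\xi_m$.

The coproduct formula gives
$$F^{(m)}(\xi_m\otimes v_{J''})=\sum_{j=0}^mq^{a_j}\,F^{(m-j)}\xi_m\otimes F^{(j)}v_{J''},\qquad a_j\in\mathbb Z.$$
The left side lies in $\mathcal N_q$. The terms with $j\ge1$ involve only words greater than $J$, because some letters of $J''$ have been raised. Hence $v_J$ is congruent modulo $\mathcal N_q$ to a combination of greater words. Descending induction finishes the proof. ∎

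## 6. Proofs of the theorems

We use a standard fact about regular singular points.

**(F)** Suppose $A_0$ has no positive integer eigenvalue and $A_1$ is holomorphic in a disc around $0$. Then each $s\in\ker A_0$ is the value at $0$ of a unique solution of $\theta f'=(A_0+\theta A_1)f$ that is holomorphic in the disc. This solution depends holomorphically on parameters.

### Proof of Theorem 1

(a) By Section 3, $\Psi(z,\theta)\to\Psi(z,0)$ as $\theta\to0^+$. By Proposition 4, the limit solves the untwisted equation. By (8), $\theta\,\partial_\theta\Psi\to hA\Psi(z,0)$. If this limit were nonzero, $\Psi$ would diverge logarithmically. So the image of $\Psi(z,0)$ lies in $\ker A=S_\lambda$.

(b) We first prove surjectivity. Let $s\in S_\lambda$ be orthogonal to the image of $\Psi(z,0)$. Since $\operatorname{Re}h>0$, the operator $-hA$ has no positive integer eigenvalue. By (F), the adjoint equation
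$$\theta f'=-(hA+\theta A_1^{\mathsf T})f$$
has a holomorphic solution with $f(0)=s$.

The pairing $(f(\theta),\Psi_J(z,\theta))$ is independent of $\theta$, and it tends to $(s,\Psi_J(z,0))=0$. For $\theta>0$ the $\Psi_J(z,\theta)$ form a basis of $M_\lambda$, by Proposition 6. Hence $f=0$ and $s=0$. The form is nondegenerate on $S_\lambda$, because $S_\lambda$ is defined over $\mathbb R$. So the image is all of $S_\lambda$.

By Proposition 8, $\Psi(z,0)$ induces a surjection $M_\lambda/\mathcal N_q\to S_\lambda$. By Lemma 9, the source is spanned by the $d$ lattice words. The target has dimension $d$. So the map is an isomorphism, and the lattice words give a basis. By (1), the coordinates of any other solution in this basis are periodic.

(c) On $S_\lambda$ we have $\det R_{rs}(u)=\big((u-h)/(u+h)\big)^{d_-}$. So the determinant of any $d$ solutions, divided by the stated product of gamma functions, is periodic. If the solutions are holomorphic and of polynomial growth in $\mathcal Z$, this quotient is entire, periodic and of polynomial growth. It is therefore constant.

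For our basis the constant is nonzero by (b). Cramer's rule then shows that every holomorphic solution of polynomial growth has constant coordinates. The converse follows from (4). ∎

Every $q\in\mathbb C^\times$ equals $e^{\pi ih}$ for some $h$ with $\operatorname{Re}h>0$. So Theorem 1(b) also shows that
$$\dim\mathcal S_q=\operatorname{codim}\mathcal N_q=d\qquad\text{for all }q\ne0.\tag{13}$$

### Proof of Theorem 2

Let $\mathcal H$ be the set of $h\ne0$ for which $hA$ has no positive integer eigenvalue. By Proposition 7, its complement in $\mathbb C$ is a closed discrete subset contained in $\mathbb Q_{\ge0}$. So $\mathcal H$ is open and connected.

For $h\in\mathcal H$ and $s\in S_\lambda$, let $f_s$ be the holomorphic solution of (8) with $f_s(0)=s$. Then
$$\iota_z(s)=\Psi(z,\theta)^{-1}f_s(\theta)$$
does not depend on $\theta\in(0,\theta_0)$. It defines an injective linear map $\iota_z:S_\lambda\to M_\lambda$, holomorphic in $(z,h)$.

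First let $\operatorname{Re}h<0$. Apply Theorem 1 to the parameter $-\bar h$, whose quantum parameter is $\bar q$, and take complex conjugates. This shows that $\Psi^\vee(z,\theta)\xi\to0$ as $\theta\to0^+$, for every $\xi\in\mathcal N_q$. If $\Psi(z,\theta)v$ stays bounded, then (7) gives
$$q^{-L}(\xi,v)=\lim_{\theta\to0^+}\big(\Psi^\vee(z,\theta)\xi,\ \Psi(z,\theta)v\big)=0 .$$
Hence $v\in\mathcal N_q^\perp=\mathcal S_q$. This proves the last assertion of the theorem. It also shows that $E_k^{(m)}\iota_z(s)=0$ for all $k$, all $m\ge1$ and all $s$.

These identities are holomorphic in $(z,h)$. Continue them along a path in $\mathcal H$, with $B$ large enough for the whole path, and then continue in $z$. They hold for all $h\in\mathcal H$ and $z\in\mathcal Z$. By (13), $\iota_z$ is an isomorphism from $S_\lambda$ onto $\mathcal S_q$.

For $v\in\mathcal S_q$ we therefore have $\Psi(z,\theta)v=f_s(\theta)$, where $s=\iota_z^{-1}v$. This function is holomorphic at $\theta=0$. Its value there is $\iota_z^{-1}v$, which is holomorphic in $z$. Letting $\theta\to0$ in Proposition 4 shows that this value solves the untwisted equation. ∎
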